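# Quantitative Admissibility via Lifting: A Short Proof of the *Main Theorem* for Continuous Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function between continuous spaces is computed by translating codes of arguments into codes of values. The quantitative *Main Theorem* of Lim and Ziegler compares the modulus of continuity of the function with that of such a translation, up to linear or polynomial slack and relative to the entropies of both spaces. Their proof reaches *admissible* representations by way of *standard* ones, which obey two further axioms and whose existence is a separate theorem.

We replace this detour by one lemma, proved by rounding to finite nets: every uniformly continuous map on an ultrametric space lifts through every admissible representation, with controlled modulus. Applying the lemma to three maps yields all parts of the Main Theorem. It also shows that the two further axioms hold automatically.

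The selection theorem behind the extension to multifunctions receives a proof of similar length, without compactness of either space.

**Contents.** 1 Introduction · 2 Admissible Representations on Cantor Space · 3 Multifunctions and Other Ground Spaces · 4 Concluding Comments

## 1 Introduction

A digital machine accesses a point $x$ of a metric space $X$ through a *name*: a binary sequence $u$ with $\xi(u)=x$, for some fixed partial surjection $\xi$. Call $G$ a *lift* of $g:T\to X$ through $\xi$ if $g=\xi\circ G$. Several tasks of coding theory ask for a lift.

**Example 1.**

a) Translating another encoding $\xi'$ of $X$ into $\xi$ means lifting $\xi'$ through $\xi$.

b) Performing $f:X\to Y$ on names, with $Y$ encoded by $\upsilon$, means lifting $f\circ\xi$ through $\upsilon$.

c) Naming two points $x,x'$ means lifting the inclusion $\{x,x'\}\to X$. One wants close points to receive close names. Binary expansion fails here: the names of $\frac12-\varepsilon$ and $\frac12+\varepsilon$ differ in their first bit.

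In all three cases the domain $T$ is ultrametric. In (c) this is so because it has only two points.

**Question 2.** Does quantitative admissibility, which speaks only of (a), already provide good lifts on *every* ultrametric domain?

Lemma 6 answers this positively, and the Main Theorem follows by composing moduli.

### 1.1 Previous/Related Work and Overview

The qualitative Main Theorem is due to Kreitz and Weihrauch [KW85]; see [Wei00, Sch02]. Viewing admissibility as a lifting property belongs to that tradition, as does the Cauchy representation [Wei00, §8.1]. Finite nets and entropy enter complexity theory in [Wei03, KSZ16]. A first quantitative Main Theorem, under somewhat different definitions, appears in [KLSZ18].

Our target is the quantitative Main Theorem of Lim and Ziegler [LZ, Theorem 17 in §2.1]. All numbers and statements refer to the arXiv version; the journal version [LZ25] was not available to us.

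To reach an admissible representation, [LZ] first constructs a standard one under growth conditions on relative entropies. It then transfers the two extra axioms along a reduction, and finally composes moduli. That last step takes only a few lines in [LZ], and our closing estimates are essentially the same. The simplification lies in replacing the first two steps by Lemma 6, and in the proof of the selection theorem.

| | Route in [LZ] | Route here |
|---|---|---|
| Main Theorem for admissible representations | entropy-optimal standard representation; verification of three axioms; transfer by transitivity | arbitrary finite nets; one use of admissibility |
| Selection theorem | Skolem functions independent of the number of rounds; nested centres and predecessor chains; induction with three cases; uniform limit | one play of a finite game per point; nested compact sets |

Selection over Cantor space goes back to Pauly and Ziegler [PZ13, Lemma 26 and Proposition 27], who also use Tychonoff's theorem. İlter, Duru, Kitover and Orhon [IDKO26, §3] combine representatives of balls with compactness of the product of the value sets. They treat multifunctions that are Hölder for the Hausdorff metric. We apply these same two devices to the more permissive continuity notion of [LZ].

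Section 2 states and proves the Main Theorem. For completeness it also derives the existence theorem of [LZ], on which the proof no longer depends. Section 3 covers multifunctions and general ground spaces. Three side claims of [LZ] concerning these extensions are false as printed; we give counterexamples and prove corrected forms. None of them affects the Main Theorem over Cantor space.

### 1.2 Recap of Metric Spaces

In any metric space, write
$$x\sim_n x' \quad:\Longleftrightarrow\quad d(x,x')\le 2^{-n}.$$
Balls are closed. In an *ultrametric* space each $\sim_n$ is an equivalence relation, whose classes are the balls of radius $2^{-n}$. Sets of sequences carry the ultrametric $2^{-\min\{m:\,u_m\ne u'_m\}}$, so that $\sim_n$ means agreement in the first $n$ entries. This applies in particular to Cantor space $\mathcal C=\{0,1\}^{\mathbb N}$.

A *modulus* of $f$ is a non-decreasing $\mu:\mathbb N\to\mathbb N$ such that $x\sim_{\mu(n)}x'$ implies $f(x)\sim_n f(x')$. Every uniformly continuous map has a pointwise minimal modulus. If $f$ and $g$ have moduli $\mu$ and $\nu$, then $g\circ f$ has modulus $\mu\circ\nu$.

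An *$\varepsilon$-net* for a set is a family of points whose $\varepsilon$-balls cover that set. The *entropy* $\eta(n)$ of a totally bounded space is the least $k\in\mathbb N$ for which the space has a $2^{-n}$-net of at most $2^k$ points. Cantor space has entropy $\mathrm{id}$.

For non-decreasing $\ell$ put $\ell^-(n):=\min\{m:\ell(m)\ge n\}$. Wherever this is defined,
$$\ell^-(n)\le m\iff n\le\ell(m).\tag{1}$$

### 1.3 Recap of Representations

A *representation* of $X$ over a ground space $\mathcal U$ is a partial surjection $\xi:\subseteq\mathcal U\twoheadrightarrow X$. Represented spaces are non-empty and totally bounded, for instance compact. A $(\xi,\upsilon)$-*realizer* of $f:X\to Y$ is a lift of $f\circ\xi$ through $\upsilon$.

**Observation 3.** Let $\mathcal U$ be compact ultrametric with entropy $\mathcal H$, let $X$ have entropy $\eta$, and let $\xi$ have modulus $\mu$. Then $\eta\le\mathcal H\circ\mu$. Over Cantor space this reads $\eta\le\mu$.

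Indeed, take one name from each ball of radius $2^{-\mu(n)}$ that meets $\operatorname{dom}\xi$. The points so named form a $2^{-n}$-net for $X$.

## 2 Admissible Representations on Cantor Space

Let $\mathcal S$ denote either the class of linearly bounded, or the class of polynomially bounded, non-decreasing maps $\mathbb N\to\mathbb N$. Both are closed under sums and composition. The terms below mean *linearly* or *polynomially* admissible/standard, according to this choice.

**Definition 4** ([LZ, Definition 14]). Let $X$ have entropy $\eta$, and let $\xi:\subseteq\mathcal C\twoheadrightarrow X$ have minimal modulus $\mu$. A partial map $\xi':\subseteq\mathcal C\to X$ with minimal modulus $\mu'$ *reduces* to $\xi$ if it has a lift through $\xi$ with a modulus $\rho$ such that $\rho\circ\mu\le\mu'\circ p$ for some $p\in\mathcal S$.

The representation $\xi$ is *admissible* if

- **(A1)** $\mu\le\eta\circ p$ for some $p\in\mathcal S$, and
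- **(A2)** every uniformly continuous surjective $\xi'$ reduces to $\xi$.

It is *standard* if moreover

- **(S1)** every uniformly continuous $\xi'$, surjective or not, reduces to $\xi$, and
- **(S2)** for some $p\in\mathcal S$ and all $n$, any points $x\sim_{p(n)}x'$ have names $u\sim_{\eta(n)}u'$.

### 2.1 Quantitative *Main Theorem*

**Theorem 5.** Let $\xi$ and $\upsilon$ be admissible representations of $X$ and $Y$, whose entropies are $\eta$ and $\theta$. There exists $p\in\mathcal S$, depending only on $\xi$ and $\upsilon$, such that the following hold for every non-decreasing $\lambda:\mathbb N\to\mathbb N$.

a) $\xi$ is standard.

b) Let $f$ map $X$ to any metric space. If $f\circ\xi$ has modulus $\eta\circ\lambda$, then $f$ has modulus $p\circ\lambda$.

c) If $f:X\to Y$ has modulus $\lambda$, then it has a realizer with a modulus $\Lambda$ satisfying
$$\Lambda\circ\theta\;\le\;\eta\circ p\circ\lambda\circ p .$$

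d) If $f:X\to Y$ has a realizer with modulus $\eta\circ\lambda$, then $f$ has modulus $p\circ\lambda\circ\theta\circ p$.

The two choices of $\mathcal S$ give all eight items of [LZ, Theorem 17]. There, (a) assumes that $X$ has some standard representation, and (b)–(d) assume that the representations are standard. Neither assumption is needed, because of the following lemma.

**Lemma 6 (Lifting).** Let $\xi$ have minimal modulus $\mu$ and satisfy (A2). There is a non-decreasing $\alpha:\mathbb N\to\mathbb N$ with $\alpha\circ\mu\in\mathcal S$ and the following property:

If $T$ is ultrametric and $g:T\to X$ has modulus $\gamma$, then $g$ has a lift through $\xi$ with modulus $\gamma\circ\alpha$.

Both proofs are in Subsection 2.3.

### 2.2 Constructing Admissible Representations

Let $\eta_m(n)$ be the least $k$ such that every ball of radius $2^{-m}$ in $X$ has a $2^{-n}$-net of at most $2^k$ points. It does not matter below whether these points are required to lie in the ball.

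**Theorem 7** ([LZ, Theorem 24]). Let $X$ be compact and let $0<n_0<n_1<\cdots$ be integers. With $K$ least such that $n\le n_K$, put
$$\mu(n):=\eta(1+n_0)+\sum_{k=0}^{K}\eta_{n_k}(1+n_{k+1}).$$
Suppose some $q\in\mathcal S$ satisfies $n_{k+1}\le q(n_k)$ and $\mu(n_k)\le\eta(q(n_k))$ for all $k$. Then $X$ has a standard representation with modulus $\mu$.

The construction is that of Lim and Ziegler. By Theorem 5a, only its admissibility needs checking.

### 2.3 Deferred Proofs from Section 2

**Proof (Lemma 6).** For each $m$ fix a finite $2^{-m}$-net $N_m$ for $X$, and label its points by distinct binary words of one positive length. The *code* of a sequence $(a_m)\in\prod_m N_m$ is the concatenation of its labels. If $\ell(m)$ is the total length of the first $m$ labels, then
$$\text{two codes are }\sim_{\ell(m)}\text{-related}\iff\text{the sequences share their first $m$ entries.}\tag{2}$$

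Let $\kappa$ send the code of $(a_m)$ to $x$ whenever $d(a_m,x)\le2^{1-m}$ for all $m$. This is a representation of $X$. It has modulus $n\mapsto\ell(n+3)$, since $a_{n+2}$ determines $x$ up to $2^{-n}$. By (A2), $\kappa=\xi\circ R$, where $R$ has a modulus $\rho$ with $\rho(\mu(n))\le\ell(q(n)+3)$ for some $q\in\mathcal S$. Put $\alpha:=\ell^-\circ\rho$. By (1),
$$\alpha\circ\mu\le q+3\qquad\text{and}\qquad\rho\le\ell\circ\alpha .$$

Now let $g:T\to X$ have modulus $\gamma$. For each $m$ and each ball $B\subseteq T$ of radius $2^{-\gamma(m)}$, the image $g[B]$ has diameter at most $2^{-m}$. So we may choose $a_m(B)\in N_m$ within $2^{1-m}$ of every point of $g[B]$. Let $A(t)$ be the code of $\big(a_m(B_m)\big)_m$, where $B_m$ is the ball of radius $2^{-\gamma(m)}$ around $t$. Then $\kappa\circ A=g$.

As $T$ is ultrametric, points $t\sim_{\gamma(m)}t'$ have the same balls $B_0,\dots,B_m$, whence $A(t)\sim_{\ell(m)}A(t')$. Taking $m=\alpha(n)$ shows that the lift $R\circ A$ has modulus $\gamma\circ\alpha$. ∎

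The labels may be wastefully long, since $\ell$ cancels. This is why no entropy-optimal representation has to be built.

**Proof (Theorem 5).** Let $\mu,\nu$ be the minimal moduli of $\xi,\upsilon$, and let $\alpha,\beta$ be the functions that Lemma 6 provides for them. By that lemma, (A1) and Observation 3, some $p\in\mathcal S$ satisfies
$$\alpha\circ\mu\le p,\qquad\beta\circ\nu\le p,\qquad\eta\le\mu\le\eta\circ p,\qquad\theta\le\nu\le\theta\circ p.\tag{3}$$

a) For (S1), lift $\xi'$. The lift has modulus $\mu'\circ\alpha$, and $\mu'\circ\alpha\circ\mu\le\mu'\circ p$.

For (S2), lift the inclusion $\{x,x'\}\to X$. The lift $G$ has modulus $\alpha$. Hence $x\sim_{p(n)}x'$ implies $G(x)\sim_{\mu(n)}G(x')$, and $\mu\ge\eta$.

b) On each pair $\{x,x'\}$, the map $f=(f\circ\xi)\circ G$ has modulus $\alpha\circ\eta\circ\lambda\le p\circ\lambda$.

c) Lift $f\circ\xi$ through $\upsilon$. The lift has modulus $\Lambda=\mu\circ\lambda\circ\beta$, and (3) gives $\Lambda\circ\theta\le\eta\circ p\circ\lambda\circ p$.

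d) If $F$ is the realizer, then $f\circ\xi=\upsilon\circ F$ has modulus $\eta\circ\lambda\circ\theta\circ p$. Apply (b). ∎

**Proof (Theorem 7).** Fix a list of $2^{\eta(1+n_0)}$ points forming a $2^{-n_0-1}$-net for $X$. For each $k$ and $a\in X$, fix a list of $2^{\eta_{n_k}(1+n_{k+1})}$ points forming a $2^{-n_{k+1}-1}$-net for the ball of radius $2^{-n_k}$ around $a$. Repetitions are allowed.

A binary sequence, read as consecutive list positions, selects $a_0$ from the first list and then each $a_{k+1}$ from the list of $(k,a_k)$. Declare it a $\xi$-name of $x$ if $a_k\sim_{n_k}x$ for all $k$.

Let $K$ be least with $n\le n_K$. The first $\mu(n)$ bits encode $a_0,\dots,a_{K+1}$. They determine $x$ up to $2^{1-n_{K+1}}\le2^{-n}$, so $\mu$ is a modulus of $\xi$. Since $n_K\le n_0+q(n)$, the function $r(n):=1+q(n_0+q(n))$ in $\mathcal S$ satisfies $1+n_{K+1}\le r(n)$ and $\mu\le\eta\circ r$. This gives (A1).

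Let $g:T\to X$ have modulus $\gamma$, with $T$ ultrametric. For $t\in T$ let $B_k$ be the ball of radius $2^{-\gamma(1+n_k)}$ around $t$. Recursively take as $a_k$ the first point on the current list that is within $2^{-n_k}$ of all of $g[B_k]$. Such a point exists: $g[B_k]$ has diameter at most $2^{-n_k-1}$ and, by induction, lies in the set for which the current list is a $2^{-n_k-1}$-net.

The chosen positions, padded with zeros if their total length is finite, form a name $G(t)$ of $g(t)$. Each bit of $G(t)$ is determined by one ball $B_k$, with $k$ depending only on the place of the bit. The first $\mu(n)$ bits are determined by $B_{K+1}$. Thus $G$ has a modulus $\rho$ with $\rho\circ\mu\le\gamma\circ r$.

One-point spaces $T$ show that $\xi$ is surjective, and $g=\xi'$ gives (A2). By Theorem 5a, $\xi$ is standard. ∎

## 3 Multifunctions and Other Ground Spaces

A multifunction $f:X\rightrightarrows Y$ assigns to each $x$ a non-empty set $f(x)$ of acceptable answers. A *selection* is a function $g$ with $g(x)\in f(x)$ for all $x$. A *realizer* is a lift through $\upsilon$ of some selection of $f\circ\xi$. Lemma 6 supplies lifts, so it remains to find selections.

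### 3.1 Quantitative Continuity and Selection

We phrase the alternating quantifiers of [LZ, Definition 32] as a game. That definition takes $\mu$ strictly increasing; we allow it to be non-decreasing.

**Definition 8.** Fix $f:X\rightrightarrows Y$, a non-decreasing $\mu:\mathbb N\to\mathbb N$ and an *offset* $s\in\mathbb N$, and put $n_0:=0$. A challenger picks $x_0\in X$, and a responder answers with $y_0\in f(x_0)$. In round $j\ge1$:

- the challenger picks $n_j\ge n_{j-1}+s$ and $x_j\sim_{\mu(n_j)}x_{j-1}$;
- the responder must answer with $y_j\in f(x_j)$ such that $y_j\sim_{n_j}y_{j-1}$.

Call $f$ *$\mu$-continuous* if, for some offset, every $x_0$ has an answer $y_0$ from which, for each $k$, the responder has a strategy surviving $k$ rounds.

Raising the offset only restricts the challenger, so we assume $s\ge1$.

**Theorem 9.** Let $T$ be ultrametric and $(Y,e)$ metric. Let $G:T\rightrightarrows Y$ have compact values and be $\mu$-continuous with offset $s$. Put $C:=1$ if $Y$ is ultrametric, and $C:=4$ otherwise. Then $G$ has a selection $g$ such that, for all $j\ge1$,
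$$t\sim_{\mu(js)}t'\quad\Longrightarrow\quad e\big(g(t),g(t')\big)\le C\cdot2^{-js}.\tag{4}$$
In particular, $g$ has modulus $n\mapsto\mu(n+s+1)$.

In [LZ, Theorem 34], the modulus $\mu(n+\mathcal O(1))$ is obtained when both spaces are compact ultrametric and $G$ maps compact sets to compact sets. Allowing an arbitrary $Y$ lets us select first and lift afterwards, so no continuity of $\upsilon^{-1}$ has to be verified.

**Theorem 10.** Let $\xi,\upsilon,\eta,\theta$ be as in Theorem 5, let $f:X\rightrightarrows Y$, and let $\lambda$ be non-decreasing. For some $p\in\mathcal S$:

a) If $f$ is $\lambda$-continuous with compact values, then it has a realizer with a modulus $\Lambda$ satisfying $\Lambda\circ\theta\le\eta\circ p\circ\lambda\circ p$.

b) If $f$ has a realizer with modulus $\eta\circ\lambda$, then $f$ is $\omega$-continuous for every strictly increasing $\omega\ge p\circ\lambda\circ\theta\circ p$.

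**Remark 11.** If $s=1$ and $Y$ is ultrametric of diameter at most 1, then (4) says that $g$ has modulus $\mu$ itself. For $T\subseteq\mathcal C$, [LZ, Theorem 34] asserts this for every offset. That assertion fails for $s=2$. Consider
$$G(u):=\{v\in\mathcal C:\ v_i=u_{i+1}\text{ or }v_{i+1}=u_{i+2},\text{ for every }i\},\qquad u\in\mathcal C,$$
whose graph is compact.

The responder opens with $v_i:=u_{i+1}$ for all $i$. On a challenge $(n_j,u)$ it resets $v_i:=u_{i+1}$ for $i\ge n_j$. The equation $v_i=u_{i+1}$ can then fail only at the positions $n_j-1$, no two of which are adjacent. So $G$ is $\mathrm{id}$-continuous with offset 2.

Under a selection with modulus $\mathrm{id}$, each $v_i$ would depend only on $u_0,\dots,u_i$. Choosing $u_{i+1}\ne v_i$ and then $u_{i+2}\ne v_{i+1}$ gives a contradiction.

### 3.2 Proofs of the Selection Theorem and its Application

**Proof (Theorem 9).** Mark one point in every ball of $T$. Let $c_j(t)$ be the marked point of the ball of radius $2^{-\mu((j+1)s)}$ around $t$.

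Fix $k\ge1$ and a strategy surviving $k$ rounds. Given $t$, present the challenges
$$c_0(t),\ c_1(t),\ \dots,\ c_{k-1}(t),\ t\qquad\text{with}\quad n_j:=js.$$
They are legal, because $x_{j-1}$ and $x_j$ both lie in the ball of radius $2^{-\mu(js)}$ around $t$. Let $g_k(t)\in G(t)$ be the last answer.

If $t\sim_{\mu(js)}t'$ with $1\le j\le k$, the two plays coincide up to and including the answer $y_{j-1}$. Both last answers lie within $\sum_{i\ge j}2^{-is}\le2\cdot2^{-js}$ of $y_{j-1}$. If $Y$ is ultrametric, both lie in the $\sim_{js}$-class of $y_{j-1}$. Hence $g_k$ satisfies (4) for all $j\le k$.

The selections satisfying (4) for all $j\le k$ thus form a non-empty closed subset of $\prod_{t\in T}G(t)$, which is compact by Tychonoff's theorem. These subsets decrease with $k$, so they have a common element $g$. For the modulus, apply (4) with the $j$ satisfying $n+2\le js\le n+s+1$. ∎

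**Proof (Theorem 10).** Keep the notation of (3).

a) Applying $\xi$ to the challenges shows that $f\circ\xi$ is $\mu\circ\lambda$-continuous, with the offset $s$ of $f$. Take the selection from Theorem 9 and lift it through $\upsilon$. The lift has modulus $\Lambda=\mu\circ\lambda\circ(\beta+s+1)$. By (3) it satisfies the claim once $p$ is replaced by $p+s+1$.

b) Let $T$ be the ultrametric space of eventually constant sequences $z$ in $X$ with $z_m\sim_m\lim z$ for all $m$. The map $\lim:T\to X$ has modulus $n+2$, so it has a lift $G$ with modulus $\alpha+2$. Let $F$ be the realizer and put $h:=\upsilon\circ F\circ G$. Then $h(z)\in f(\lim z)$, and $h$ has modulus $(\alpha+2)\circ\eta\circ\lambda\circ\nu$. This is at most $\omega$ once $p$ is replaced by $p+2$.

With offset 1, the responder maintains a sequence $z$, initially constant with value $x_0$, and always answers $h(z)$. In round $j$ it overwrites all entries of index at least $\omega(n_j)$ by $x_j$.

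The sequence stays in $T$. Indeed, a surviving entry $x_{i-1}$, where $i\le j$, has an index $m<\omega(n_i)$, and
$$d(x_{i-1},x_j)\le\sum_{r=i}^{j}2^{-\omega(n_r)}\le2^{1-\omega(n_i)}\le2^{-m}.$$
The old and new sequences are $\sim_{\omega(n_j)}$-related, so the answers are $\sim_{n_j}$-related. ∎

### 3.3 Representations over Compact Ultrametric Spaces

Now replace $\mathcal C$ in Definition 4 by a compact ultrametric space $\mathcal U$ with entropy $\mathcal H$. Following [LZ, Definition 38], (A1) becomes $\mathcal H\circ\mu\le\eta\circ p$, and (S2) asks for names $u\sim_{\mu(n)}u'$.

**Theorem 12.**

a) Suppose $\mathcal U$ is uncountable, or $X$ has some standard representation over $\mathcal U$. Then every admissible representation $\xi$ of $X$ over $\mathcal U$ is standard.

Now let $\xi,\upsilon$ be standard representations of $X,Y$ over $\mathcal U$, with minimal moduli $\mu,\nu$. Each of the following holds for some $p\in\mathcal S$.

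b) Let $f$ map $X$ to any metric space. If $f\circ\xi$ has modulus $\mu\circ\lambda$, then $f$ has modulus $p\circ\lambda$.

c) If $f:X\to Y$ has modulus $\lambda$, then it has a realizer with a modulus $\Lambda$ satisfying
$$\mathcal H\circ\Lambda\circ\mathcal H^-\circ\theta\le\eta\circ p\circ\lambda\circ p .$$

d) If $f:X\to Y$ has a realizer with modulus $\mathcal H^-\circ\eta\circ\lambda$, then $f$ has modulus $p\circ\lambda\circ\nu$. If $\mathcal H$ is strictly increasing, this is at most $p\circ\lambda\circ\mathcal H^-\circ\theta\circ p$.

**Proof.** a) First let $\mathcal U$ be uncountable. Lemma 6 uses Cantor space only to obtain codes satisfying (2) for some strictly increasing $\ell$. We construct such codes in $\mathcal U$.

By the Cantor–Bendixson theorem, $\mathcal U$ has a non-empty closed subset $P$ without isolated points. Assign to each word $(a_0,\dots,a_{m-1})$ a ball of $P$ of radius $2^{-\ell(m)}$, starting with $\ell(0)=0$ and any ball. Each of the finitely many balls at level $m$ is infinite. So for large $\ell(m+1)>\ell(m)$ it contains $|N_m|$ disjoint balls of radius $2^{-\ell(m+1)}$, which we assign to the extensions of its word. Code a sequence by the point in which its nested balls meet. Then (2) holds, and the proofs of Lemma 6 and Theorem 5a give (S1) and (S2).

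The other case is the transfer argument of [LZ]. Let $\zeta$ be standard with minimal modulus $\mu_\zeta$. Let $R$ reduce $\zeta$ to $\xi$, with a modulus $\rho$ such that $\rho\circ\mu\le\mu_\zeta\circ q$, where $q\in\mathcal S$. If $G$ reduces $\xi'$ to $\zeta$ with modulus $\rho'$, then $R\circ G$ lifts $\xi'$ through $\xi$, and
$$\rho'\circ\rho\circ\mu\le\rho'\circ\mu_\zeta\circ q\le\mu'\circ p\circ q.$$
This gives (S1). Moreover, $R$ turns $\sim_{\mu_\zeta(q(n))}$-related $\zeta$-names into $\sim_{\mu(n)}$-related $\xi$-names, which gives (S2).

b) Apply (S2) at $\lambda(n)$.

c) By (S1) for $\upsilon$, the map $f\circ\xi$ has a lift with a modulus $\Lambda$ such that $\Lambda\circ\nu\le\mu\circ\lambda\circ p$. Observation 3 and (1) give $\mathcal H^-\circ\theta\le\nu$. Now apply $\mathcal H$ and use (A1).

d) Likewise $\mathcal H^-\circ\eta\le\mu$. Hence $f\circ\xi$ has modulus $\mu\circ\lambda\circ\nu$, and (b) applies. For strictly increasing $\mathcal H$, (A1) gives $\nu=\mathcal H^-\circ\mathcal H\circ\nu\le\mathcal H^-\circ\theta\circ p$. ∎

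**Remark 13.** Apart from the stronger item (a), Theorem 12 departs from [LZ, Theorem 39] in two places. Both changes are corrections.

i) Item (c) is printed there with $\mathcal H$ in place of $\mathcal H^-$. Take $\mathcal U=X=Y=\prod_{j\ge0}\{0,1\}^{2^j}$, a sequence space with $\mathcal H(n)=2^n-1$. Let $\xi,\upsilon,f,\lambda$ be identities. Then $\Lambda\ge\mathrm{id}$, so $\mathcal H\circ\Lambda\circ\mathcal H\circ\theta$ is at least triply exponential, whereas the right-hand side is $2^{\mathrm{poly}(n)}$.

ii) The second bound in (d) is printed there without a condition on $\mathcal H$. Let $\tau(1)=0$ and $\tau(i+1)=2^{\tau(i)}$. Define two compact ultrametric spaces on the set $\{1,2,\dots,\infty\}$. Points $i<j$ have distance $2^{-\tau(i)}$ in $\mathcal U=X$. They have distance $2^{-\tau(h)}$ in $Y$, where $h$ is the binary length of $i$. Let $\xi,\upsilon,f$ be the identity maps.

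For $\tau(h)<n\le\tau(h+1)$, counting balls gives
$$\theta(n)=h,\qquad\nu(n)=\tau(2^h-1)+1,\qquad\mathcal H^-(h)=\tau(2^{h-1})+1.$$
The relation $\sim_n$ of $Y$ equals the relation $\sim_{\nu(n)}$ of $\mathcal U$. So $\upsilon$ is standard, as is $\xi$.

Let $\lambda(m)$ be the least value of $\mathcal H^-$ that is at least $m$. Then $\mathcal H^-\circ\eta\circ\lambda=\lambda\ge\mathrm{id}$ is a modulus of the realizer $\mathrm{id}_{\mathcal U}$. At $n=\tau(h)+1$ with $h$ large, the printed bound is at most $p(\tau(2^{h-1})+1)<\nu(n)$. But $\nu$ is the minimal modulus of $f$.

## 4 Concluding Comments

Over Cantor space, one reduction from a Cauchy representation yields the whole quantitative Main Theorem. Lifting on sets of names produces realizers, and lifting on pairs of points recovers the modulus of the function. Admissible and standard representations therefore coincide, and they do so over every uncountable compact ultrametric ground space. Our argument leaves the following open.

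**Question 14.** Is every admissible representation over a countably infinite compact ultrametric ground space standard?
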